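# Extreme points of complex and vector-valued Lipschitz-free spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aliaga proved that the extreme points of the unit ball of the real Lipschitz-free space over a proper metric space are molecules. Aliaga, Pernecká and Smith extended this to all complete spaces. We show that their theorem is the case $k=1$ of a theorem for coefficients in a Hilbert space of any dimension $k\le\infty$. The hypothesis is a nonnegative-curvature inequality on $k+2$ points, which is automatic for $k=1$ and sharp for every $k$. For proper spaces we determine the extreme points for all reflexive coefficient spaces. With complex scalars, extreme points need not be multiples of molecules. Finally, we characterize the pairs of a metric space and a coefficient space for which the description holds under all equivalent metrics and norms.

## 1. Introduction

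Let $(M,d)$ be a complete metric space with at least two points and base point $0$. Let $\mathcal F(M)=\overline{\operatorname{span}}\,\delta(M)\subset \mathrm{Lip}_0(M)^*$ be its real Lipschitz-free space. The *molecules* are
$$m_{pq}=\frac{\delta(p)-\delta(q)}{d(p,q)},\qquad p\ne q.$$
Call a pair $p\neq q$ *strict* if $d(p,t)+d(t,q)>d(p,q)$ for all $t\notin\{p,q\}$. The space $M$ is *proper* if its closed balls are compact.

For a real Banach space $X\ne\{0\}$, the $X$-valued free space is
$$\mathcal F(M,X)=\mathcal F(M)\widehat\otimes_\pi X,\qquad \mathcal F(M,X)^*=\mathrm{Lip}_0(M,X^*).$$
Up to a canonical isometry it does not depend on the base point. Taking $X=\mathbb C$, viewed as the Euclidean plane, gives the complex Lipschitz-free space. A tensor is *elementary* if it has the form $m\otimes x$. An extreme point of a unit ball is *preserved* if it remains extreme in the bidual ball.

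### Previous results

Aliaga [1] proved that for proper $M$ the extreme points of $B_{\mathcal F(M)}$ are the molecules of strict pairs, and that all of them are exposed and preserved. This built on the analysis of molecules in [3, 4, 5]. Aliaga, Pernecká and Smith [6] proved the same description of the extreme points for every complete $M$, using Smith's Choquet theory [16]. Both results concern real scalars.

For other coefficients, the following results on tensor products are available.

- Ruess and Stegall [15] showed that the extreme points of the ball of a projective tensor product are the tensor products of extreme points when both factors are duals, one has the Radon–Nikodým property, and one has the approximation property (see the introduction of [12]). For compact $M$, however, $\mathcal F(M)$ is a dual only if $M$ is purely 1-unrectifiable [2]. This excludes even the circle.
- An extreme point is elementary if it is preserved and an approximation hypothesis holds [12], or if it has an optimal integral representation by a Radon measure [7].
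- Dantas, Mazzitelli and Rodríguez [10] found a non-elementary exposed point in the tensor product of a hexagonal plane with a renorming of $c_0$. Their plane is isometric to the free space over three equidistant points.

### New results

For $k\in\{1,2,\dots,\infty\}$, say that $M$ satisfies $(S_k)$ if
$$\sum_{i<j}c_ic_j\,d(a_i,a_j)^2\le\Big(\sum_i c_i\Big)\sum_i c_i\,d(a_i,z)^2 \tag{$S_k$}$$
for every finite $n\le k+1$, all $z,a_1,\dots,a_n\in M$ and all $c_1,\dots,c_n\ge0$. This is the Lang–Schroeder–Sturm inequality, restricted to $k+1$ points $a_i$. It passes to subsets and to $\ell_2$-products. It holds in the following cases.

- **Every metric space satisfies $(S_1)$.** This follows from the triangle inequality and the identity $(c_1+c_2)(c_1r_1^2+c_2r_2^2)-c_1c_2(r_1+r_2)^2=(c_1r_1-c_2r_2)^2$.
- Hilbert spaces satisfy $(S_\infty)$, because
$$\sum_{i<j}c_ic_j\|v_i-v_j\|^2=\Big(\sum_i c_i\Big)\sum_i c_i\|v_i\|^2-\Big\|\sum_i c_iv_i\Big\|^2. \tag{1}$$
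- Alexandrov spaces of nonnegative curvature satisfy $(S_\infty)$ [14, 17].
- If $d^2$ is a metric, the triangle inequality for $d^2$ gives $(S_\infty)$. This covers every snowflake $d=\rho^\alpha$, $0<\alpha\le\frac12$, of an arbitrary metric $\rho$.

**Theorem A.** *Let $M$ be complete, and assume one of the following:*

*(H) $X$ is a Hilbert space of dimension $k\le\infty$ and $M$ satisfies $(S_k)$;*

*(P) $X$ is reflexive and $M$ is proper.*

*Then*
$$\operatorname{ext}B_{\mathcal F(M,X)}=\{m_{pq}\otimes x:\ (p,q)\text{ strict},\ x\in\operatorname{ext}B_X\}. \tag{E}$$
*Such a point is exposed if and only if $x$ is exposed in $B_X$. In case (P), every extreme point is preserved.*

For $X=\mathbb R$, case (H) is the extreme point theorem of [6], and case (P) is the main theorem of [1]. Our proof uses neither result, and it requires no approximation property.

The next two theorems show that both hypotheses are sharp. Products carry the $\ell_2$-product metric.

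**Theorem B.** *Let $H$ be a Hilbert space of dimension $k\le\infty$. A complete space $M$ satisfies $(S_k)$ if and only if (E) holds for $\mathcal F(N,H)$ for every closed $N\subset M\times\ell_2$ with at least two points. If $(S_k)$ fails, there is a countable closed $N\subset M\times\ell_2$ such that $B_{\mathcal F(N,H)}$ has a non-elementary exposed point.*

**Theorem C.** *Let $M$ be complete with at least three points. The following are equivalent.*

1. *(E) holds for every bi-Lipschitz equivalent metric on $M$ and every equivalent norm on $X$.*
2. *Either $\dim X=1$, or $M$ is proper and $X$ is reflexive.*

*If these conditions fail, some equivalent metric and norm produce a non-elementary exposed point.*

In particular, the extreme points for complex scalars are the unimodular multiples of molecules of strict pairs whenever $M$ is proper or is a closed subset of a Hilbert space. But every complete non-proper space has an equivalent metric for which this is false. Example 9 gives an explicit counterexample. To my knowledge, Theorems A–C are new apart from the special cases described above.

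### Method and credits

The main new step is Proposition 4. It shows that nearly optimal representations can be chosen so that their mass does not escape from compact sets. It takes the place of the Choquet theory in [6, 16], and it rests on the classical star–mesh transformation, or Kron reduction, of electrical networks (see [11]). Removing intermediate points is also the motivation for Smith's order in [16].

The localization in Section 4 adapts Aliaga's weighting argument [1]. The exposing function comes from [13], and its use for molecules from [5]. Lemma 7 is an abstract form of the mechanism behind the example in [10].

## 2. Flows

For a Lipschitz map $f:M\to X^*$ we write $\langle f,u\rangle$ for $\langle f-f(0),u\rangle$. If $f_n\to f$ pointwise with bounded Lipschitz constants, then $\langle f_n,u\rangle\to\langle f,u\rangle$ for all $u\in\mathcal F(M,X)$. For a map $g$ from $M$ to a normed space, put
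$$Dg(p,q)=\frac{\|g(p)-g(q)\|}{d(p,q)}.$$

If $E\subset\mathcal F(M)$ is finite-dimensional, then $E\otimes X$ is a closed subspace isomorphic to $X^{\dim E}$. In particular, for finite nonempty $A\subset M$ the subspace
$$V_A=\operatorname{span}\{m_{pq}\otimes x:\ p,q\in A,\ p\neq q,\ x\in X\}$$
is closed. Its annihilator consists of the maps that are constant on $A$.

A *flow* is a finite family $\xi=(p_e,q_e,x_e)_e$ with $p_e\ne q_e$ in $M$ and $x_e\in X$. Define
$$\partial\xi=\sum_e m_{p_eq_e}\otimes x_e,\qquad \operatorname{cost}(\xi)=\sum_e\|x_e\|,\qquad \mu_\xi=\sum_e\|x_e\|\,\delta_{(p_e,q_e)}.$$
Here $\mu_\xi$ is a measure on $M\times M$. For $u\in\bigcup_AV_A$ we have
$$\|u\|=\inf\{\operatorname{cost}(\xi):\partial\xi=u\}. \tag{2}$$
Indeed, the right side is a seminorm, and the linear functionals it dominates are exactly those given by 1-Lipschitz maps $M\to X^*$.

Let $\|u\|=1$. A *minimizing sequence* for $u$ is a sequence of flows with $\partial\xi_n\to u$ in norm and $\operatorname{cost}(\xi_n)\to1$. Such sequences exist by (2) and density. Since $\langle f,\partial\xi\rangle\le\int Df\,d\mu_\xi$, every minimizing sequence and every 1-Lipschitz $f:M\to X^*$ satisfy
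$$\limsup_n\int(1-Df)\,d\mu_{\xi_n}\le1-\langle f,u\rangle. \tag{3}$$

A sequence of flows is *tight* if the measures $\mu_{\xi_n}$ are uniformly tight on $M\times M$. By Prokhorov's theorem, a tight minimizing sequence has a subsequence along which $\mu_{\xi_n}$ converges, against bounded continuous functions, to a Radon probability measure. We call any such limit a *limit measure*.

**Lemma 1.** *Let $u\in\mathcal F(M,X)$.*

*(a) If $\|u\|=1$ and $\varepsilon>0$, there is a bounded 1-Lipschitz map $f:M\to X^*$ with bounded support such that $\langle f,u\rangle>1-\varepsilon$.*

*(b) Let $A\subset M$ be finite and nonempty. If $\langle g,u\rangle=0$ for every Lipschitz $g:M\to X^*$ that vanishes on a neighbourhood of $A$, then $u\in V_A$.*

*Proof.* Let $g$ be 1-Lipschitz and zero on $A$, and put $\rho=d(\cdot,A)$. Define $h_n=0$ on $A$, and
$$h_n=\min\{1,(2-|\log\rho|/n)_+\}$$
elsewhere. If $\rho(p)\ge\rho(q)>0$, then
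$$|h_n(p)-h_n(q)|\,\|g(q)\|\le\frac{\rho(q)}n\log\frac{\rho(p)}{\rho(q)}\le\frac{d(p,q)}n.$$
If $\rho(q)=0$, the left side is zero. Hence $h_ng$ is $(1+1/n)$-Lipschitz. It is bounded, has bounded support, vanishes near $A$, and tends to $g$ pointwise. Thus $\langle h_ng,u\rangle\to\langle g,u\rangle$.

Part (b) now follows from the Hahn–Banach theorem. For (a), take $A=\{0\}$, let $g$ norm $u$, and put $f=h_ng/(1+1/n)$ with $n$ large. ∎

## 3. Tight minimizing sequences

**Proposition 2.** *If $M$ is proper, every minimizing sequence is tight.*

*Proof.* Take $f$ from Lemma 1(a). If $Df(p,q)\ge\frac12$, then $p$ or $q$ lies in the support of $f$, and $d(p,q)\le4\|f\|_\infty$. So $\{Df\ge\frac12\}$ is contained in a compact set $K\subset M\times M$. By (3), $\limsup_n\mu_{\xi_n}(K^c)\le2\varepsilon$. Since each $\mu_{\xi_n}$ has finite support, tightness follows. ∎

In case (H) we must construct a good minimizing sequence. The next lemma removes unwanted vertices from a flow while controlling a quadratic energy.

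**Lemma 3.** *Assume (H). Let $A\ni0$ be finite and let $\xi$ be a flow with $\partial\xi\in V_A$. There is a flow $\eta$ with all endpoints in $A$ such that $\partial\eta=\partial\xi$, $\operatorname{cost}(\eta)\le\operatorname{cost}(\xi)$, and*
$$\Big(\int Dg\,d\mu_\eta\Big)^2\le\operatorname{cost}(\xi)\int(Dg)^2\,d\mu_\xi \tag{4}$$
*for every map $g$ from $M$ to a Hilbert space.*

*Proof.* A *network* is a finite family of edges $(p_e,q_e,c_e,y_e)$ with $p_e\ne q_e$, $c_e>0$ and $y_e\in X$. Its boundary is $\sum_e c_e(\delta(p_e)-\delta(q_e))\otimes y_e$. Put
$$I=\sum_e c_ed(p_e,q_e)^2,\qquad J=\sum_e c_e\|y_e\|^2,\qquad \mathcal E(g)=\sum_e c_e\|g(p_e)-g(q_e)\|^2 .$$
Reversing an edge and changing the sign of $y_e$ affects none of these quantities.

Discard the edges of $\xi$ with $x_e=0$, and set
$$c_e=\frac{\|x_e\|}{d(p_e,q_e)^2},\qquad y_e=d(p_e,q_e)\frac{x_e}{\|x_e\|}.$$
This network has boundary $\partial\xi$, and it satisfies $I=J=\operatorname{cost}(\xi)$ and $\mathcal E(g)=\int(Dg)^2d\mu_\xi$.

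We claim that any vertex $z\notin A$ can be removed without creating vertices, changing the boundary, or increasing $I$, $J$ or any $\mathcal E(g)$.

Orient the edges at $z$ as $(a_i,z,c_i,y_i)$, $1\le i\le n$. The coefficient of $\delta(z)$ in the boundary is zero, so $\sum c_iy_i=0$. Each vertex of the polytope
$$\Big\{s\in\mathbb R^n:\ s\ge0,\ \sum s_i=1,\ \sum s_iy_i=0\Big\}$$
has at most $k+1$ nonzero coordinates, because the polytope is cut out of the positive orthant by $k+1$ scalar equations. (For $k=\infty$ there is nothing to check.) Hence $(c_i)$ is a finite sum of nonzero vectors $s\ge0$, each with at most $k+1$ nonzero coordinates and with $\sum s_iy_i=0$.

The boundary, $I$, $J$ and $\mathcal E(g)$ are linear in the weights $c_i$. So it suffices to treat one star $(a_i,z,s_i,y_i)_i$, where $i$ runs over the support of such an $s$. Put $S=\sum s_i$ and replace this star by the edges
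$$(a_i,\ a_j,\ s_is_j/S,\ y_i-y_j),\qquad i<j,$$
omitting those with $a_i=a_j$. The boundary is unchanged, since $\sum s_iy_i=0$ gives
$$\sum_{i<j}\frac{s_is_j}{S}(\delta(a_i)-\delta(a_j))\otimes(y_i-y_j)=\sum_is_i\delta(a_i)\otimes y_i=\sum_is_i(\delta(a_i)-\delta(z))\otimes y_i.$$
By $(S_k)$, $I$ does not increase. By (1) with $v_i=y_i$, $J$ does not increase. By (1) with $v_i=g(a_i)-g(z)$, $\mathcal E(g)$ does not increase. This proves the claim.

After finitely many removals we have a network with all vertices in $A$. Define $\eta$ on its edges by $x_e=c_ed(p_e,q_e)y_e$. Then $\partial\eta=\partial\xi$, and the Cauchy–Schwarz inequality gives
$$\operatorname{cost}(\eta)\le\sqrt{IJ},\qquad \int Dg\,d\mu_\eta=\sum_ec_e\|y_e\|\,\|g(p_e)-g(q_e)\|\le\sqrt{J\,\mathcal E(g)}.$$
Both required estimates follow. ∎

**Proposition 4.** *Assume (H). Every $u\in\mathcal F(M,X)$ of norm one has a tight minimizing sequence.*

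*Proof.* **Step 1: construction.** Take any minimizing sequence $(\xi_n)$ and put $u_n=\partial\xi_n$. Choose finite sets $0\in A_1\subset A_2\subset\cdots$ with $u_j\in V_{A_j}$. Let
$$\varepsilon_j=\frac1j+\sup_{n\ge j}\|u_n-u_j\|,$$
so that $\varepsilon_j\to0$. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. For Hilbert-valued Lipschitz maps $g$, define
$$Q(g)=\lim_{n\to\mathcal U}\int(Dg)^2\,d\mu_{\xi_n}.$$

For $n\ge j$, use (2) to adjoin to $\xi_n$ a flow with boundary $u_j-u_n$ and cost at most $\varepsilon_j$. Apply Lemma 3 to the resulting flow with $A=A_j$. This gives a flow $\eta_{j,n}$ on $A_j$ with boundary $u_j$.

Merge edges with the same ordered endpoints by adding their vectors. This keeps the boundary and can only decrease the measure. For fixed $j$, the flows $\eta_{j,n}$ then form a bounded sequence in a finite power of $X$. Let $\eta_j$ be its weak limit along $\mathcal U$. The boundary map is weakly continuous and the norm of $X$ is weakly lower semicontinuous. Therefore $\partial\eta_j=u_j$, $\operatorname{cost}(\eta_j)\le1+\varepsilon_j$, and
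$$\Big(\int Dg\,d\mu_{\eta_j}\Big)^2\le(1+\varepsilon_j)\big(Q(g)+\varepsilon_j\operatorname{Lip}(g)^2\big). \tag{5}$$
In particular, $(\eta_j)$ is a minimizing sequence for $u$.

**Step 2: disjoint test functions.** Let $g_i$ be Hilbert-valued $L$-Lipschitz maps such that the sets $\{g_i\ne0\}$ are pairwise disjoint. At each pair $(p,q)$, at most two of the numbers $Dg_i(p,q)$ are nonzero. Hence $\sum_iQ(g_i)\le2L^2$, and so $Q(g_i)\to0$. By (5),
$$\int Dg_i\,d\mu_{\eta_{j_i}}\to0\qquad\text{whenever }j_i\to\infty. \tag{6}$$

**Step 3: tightness.** Let $\nu_j$ be the first marginal of $\mu_{\eta_j}$, and suppose that $(\nu_j)$ is not uniformly tight. Then there are $r,\varepsilon>0$ such that, for every finite $F\subset M$, some $j$ satisfies
$$\nu_j\{p:d(p,F)>2r\}>\varepsilon.$$
Indeed, otherwise we could intersect closed neighbourhoods of finite sets, with radii tending to zero and summable errors. This would give closed totally bounded sets carrying all but an arbitrarily small amount of every $\nu_j$. Such sets are compact because $M$ is complete.

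Each $\nu_j$ is carried by $A_j$. So we can choose $j_0<j_1<\cdots$ such that the sets
$$B_i=\{p\in A_{j_i}:d(p,A_{j_{i-1}})>2r\}$$
satisfy $\nu_{j_i}(B_i)>\varepsilon$. These sets are at mutual distance greater than $2r$. Hence the functions $h_i=(1-d(\cdot,B_i)/r)_+$ are nonzero on pairwise disjoint sets.

By Lemma 1(a), there is a bounded 1-Lipschitz map $f$ into the Hilbert space $X^*$ with $\langle f,u\rangle>1-\varepsilon/2$. The product rule gives
$$h_i(p)\,Df(p,q)\le D(h_if)(p,q)+\|f\|_\infty Dh_i(p,q).$$
Since $h_i(p)\le(1-Df(p,q))+h_i(p)Df(p,q)$, we obtain
$$\varepsilon<\int h_i\,d\nu_{j_i}\le\int(1-Df)\,d\mu_{\eta_{j_i}}+\int\big(D(h_if)+\|f\|_\infty Dh_i\big)\,d\mu_{\eta_{j_i}}.$$
By (3), the first term on the right has upper limit at most $\varepsilon/2$. By (6), applied to $(h_if)$ and to $(h_i)$, the second term tends to zero. This is a contradiction.

The same argument applies to the second marginals. Hence $(\eta_j)$ is tight. ∎

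## 4. Proof of Theorem A

Call a sequence of flows *admissible* if it is tight, its costs are bounded, and its boundaries form a relatively weakly compact set.

**Lemma 5.** *Let $X$ be reflexive and let $h:M\to[0,1]$ be Lipschitz with bounded support. An admissible sequence remains admissible if every $x_e$ is replaced by $h(p_e)x_e$. The same holds with $h(q_e)x_e$.*

*Proof.* By reversing edges, it suffices to treat the first case. The measures $\mu_{\xi_n}$ decrease, so only weak compactness needs proof.

Let $L=\operatorname{Lip}(h)$, and let the support of $h$ lie in the ball $B(0,R)$. The map $p\mapsto h(p)\delta(p)$ is $(1+LR)$-Lipschitz, so it extends to a bounded operator $W$ on $\mathcal F(M)$. We have
$$h(p)m_{pq}=Wm_{pq}-r_{pq},\qquad\text{where}\quad r_{pq}=\frac{h(p)-h(q)}{d(p,q)}\,\delta(q).$$
In particular $\|r_{pq}\|\le\|W\|+1$. The new boundaries are $(W\otimes \mathrm{Id})\partial\xi_n-w_n$, where $w_n=\sum_er_{p_eq_e}\otimes x_e$ is summed over the edges of $\xi_n$. It remains to show that the bounded sequence $(w_n)$ is relatively weakly compact.

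Given $\varepsilon>0$, choose a compact $K\subset M$ with $\mu_{\xi_n}(M\times K^c)\le\varepsilon$ for all $n$. For $q\in K$, the vector $r_{pq}$ lies in the compact set $[-L,L]\,\delta(K)$. That set is within $\varepsilon$ of a finite-dimensional subspace $E\subset\mathcal F(M)$. Therefore
$$\operatorname{dist}(w_n,E\otimes X)\le\varepsilon\big(\operatorname{cost}(\xi_n)+\|W\|+1\big).$$
The space $E\otimes X$ is reflexive. So $\{w_n\}$ lies in arbitrarily small norm neighbourhoods of weakly compact sets. By Grothendieck's lemma [9, Chapter XIII], every such set is relatively weakly compact. ∎

**Proposition 6.** *Let $X$ be reflexive and $u\in\operatorname{ext}B_{\mathcal F(M,X)}$. Let $\mu$ be a limit measure of a tight minimizing sequence $(\xi_n)$ for $u$. Then every $(a,b)\in\operatorname{supp}\mu$ satisfies $a\ne b$ and $u\in m_{ab}\otimes X$.*

*Proof.* We may assume $\mu_{\xi_n}\to\mu$. For $r>0$ put
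$$\varphi(p,q)=(1-d(p,a)/r)_+\,(1-d(q,b)/r)_+,\qquad t=\int\varphi\,d\mu\in(0,1].$$
Let $v_n=\sum_e\varphi(p_e,q_e)\,m_{p_eq_e}\otimes x_e$, summed over the edges of $\xi_n$. By two applications of Lemma 5, a subsequence of $(v_n)$ converges weakly to some $v\in\mathcal F(M,X)$. We have
$$\|v_n\|\le\int\varphi\,d\mu_{\xi_n},\qquad \|\partial\xi_n-v_n\|\le\int(1-\varphi)\,d\mu_{\xi_n}.$$
Thus $\|v\|\le t$ and $\|u-v\|\le1-t$. Since $u$ is extreme, $v=tu$.

Suppose that $a=b$, and let $g$ be a Lipschitz map vanishing near $a$. For small $r$ we have $\langle g,v_n\rangle=0$ for all $n$, so $\langle g,u\rangle=0$. Lemma 1(b) gives $u\in V_{\{a\}}=\{0\}$, a contradiction.

So $a\ne b$. Put $\theta(r)=\sup\{\|m_{pq}-m_{ab}\|:p\neq q,\ \varphi(p,q)>0\}$, which tends to zero as $r\to0$. Then
$$\operatorname{dist}(v_n,m_{ab}\otimes X)\le\theta(r)\int\varphi\,d\mu_{\xi_n}.$$
The distance to a subspace is weakly lower semicontinuous. Passing to the limit and dividing by $t$ gives $\operatorname{dist}(u,m_{ab}\otimes X)\le\theta(r)$. Now let $r\to0$. ∎

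*Proof of Theorem A.* In both cases $X$ is reflexive. By Propositions 2 and 4, every unit vector has a tight minimizing sequence.

**Necessity in (E).** By Proposition 6, every extreme point has the form $m_{pq}\otimes x$. The map $y\mapsto m_{pq}\otimes y$ is a linear isometric embedding. So $x$ is extreme, and $x$ is exposed if $m_{pq}\otimes x$ is. If some $t\notin\{p,q\}$ satisfied $d(p,t)+d(t,q)=d(p,q)$, then $m_{pq}$ would be a proper convex combination of the distinct molecules $m_{pt}$ and $m_{tq}$. Hence $(p,q)$ is strict.

**Sufficiency and exposed points.** Let $(p,q)$ be strict, and put
$$\sigma(t)=d(t,p)+d(t,q),\qquad \psi(t)=d(p,q)\,\frac{d(t,q)}{\sigma(t)}.$$
For $s,t\in M$,
$$\frac{d(s,q)}{\sigma(s)}-\frac{d(t,q)}{\sigma(t)}=\frac{d(s,q)\,[d(t,p)-d(s,p)]+d(s,p)\,[d(s,q)-d(t,q)]}{\sigma(s)\sigma(t)}.$$
The absolute value of this expression is at most $d(s,t)/\sigma(t)$. By symmetry,
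$$D\psi(s,t)\le\kappa(s,t):=\frac{d(p,q)}{\max\{\sigma(s),\sigma(t)\}}.$$
The function $\kappa\le1$ is continuous on $M\times M$, and it equals $1$ exactly on $\{p,q\}^2$. Also $\langle\psi,m_{pq}\rangle=1$.

Fix $x^*\in X^*$ of norm one, and let $w\in B_{\mathcal F(M,X)}$ satisfy $\langle\psi x^*,w\rangle=1$. Take a tight minimizing sequence for $w$ with $\mu_{\xi_n}\to\mu$. By (3), $\int(1-\kappa)\,d\mu=0$, so $\mu$ is carried by $\{p,q\}^2$. If a Lipschitz map $g$ vanishes on an open set $U\supset\{p,q\}$, then
$$|\langle g,\partial\xi_n\rangle|\le\operatorname{Lip}(g)\,\mu_{\xi_n}\big((U\times U)^c\big)\to0.$$
Lemma 1(b) gives $w\in m_{pq}\otimes X$. Thus the face of the ball exposed by $\psi x^*$ is
$$\{m_{pq}\otimes y:\ y\in B_X,\ x^*(y)=1\}.$$
If $x$ is extreme and $x^*$ norms it, then $m_{pq}\otimes x$ is extreme in this face, hence in the ball. If $x^*$ exposes $x$, the face is a single point.

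**Preservation in case (P).** Let $u=m_{pq}\otimes x$ be extreme. Suppose that $u=\frac12(w'+w'')$ with $w',w''$ in the bidual ball, and fix $f\in\mathcal F(M,X)^*$. By Goldstine's theorem, $(u,w'(f))$ lies in the weak closure of the convex set
$$\big\{\big(\tfrac12(v'+v''),\langle f,v'\rangle\big):v',v''\in B_{\mathcal F(M,X)}\big\}\subset\mathcal F(M,X)\times\mathbb R.$$
Hence it lies in the norm closure. By (2) and density, there are flows $\xi_n',\xi_n''$ of cost at most $1$ with
$$\tfrac12(\partial\xi_n'+\partial\xi_n'')\to u,\qquad \langle f,\partial\xi_n'\rangle\to w'(f).$$

Let $\xi_n$ be the union of $\xi_n'$ and $\xi_n''$ with all vectors halved. This is a minimizing sequence for $u$, and it is tight by Proposition 2. Pass to a subsequence with limit measure $\mu$. By Proposition 6, $\mu$ is carried by $\{(p,q),(q,p)\}$. Since $\mu_{\xi'_n}\le2\mu_{\xi_n}$ and molecules depend continuously on their endpoints,
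$$\operatorname{dist}(\partial\xi_n',m_{pq}\otimes X)\to0.$$
By reflexivity of $X$, a subsequence of $(\partial\xi_n')$ converges weakly to some $v$. Both $v$ and $2u-v$ lie in the ball, so $v=u$. Hence $w'(f)=\langle f,u\rangle$. As $f$ was arbitrary, $w'=u$. ∎

## 5. Non-elementary exposed points and Theorem B

**Lemma 7.** *Let $Z,Y$ be Banach spaces and let $\ell\ge3$. Suppose we are given:*

- *affinely independent vectors $b_1,\dots,b_\ell\in Z$;*
- *a bounded basic sequence $(z_n)$ in $Z$, and $z^*\in Z^*$ with $z^*(z_n)=1$ for all $n$;*
- *vectors $y_1,\dots,y_\ell\in Y$ whose only linear relation, up to scaling, is $\sum t_jy_j=0$, where $t_j>0$ and $\sum t_j=1$.*

*Put $g_{jn}=(b_j-z_n)\otimes y_j$. Let $B_{Z\widehat\otimes_\pi Y}=\overline{\operatorname{conv}}\,G$, and let $\phi$ be a functional of norm at most one such that:*

*(i) $\phi(g_{jn})=1$ for all $j,n$, and $\lim_n\|g_{jn}\|=1$ for all $j$;*

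*(ii) for all $\varepsilon>0$ and $m\in\mathbb N$ there is $\gamma>0$ such that each $g\in G$ with $\phi(g)>1-\gamma$ is within $\varepsilon$ of some $g_{jn}$ with $n\ge m$.*

*Then $\phi$ exposes the point $u=\sum_jt_jb_j\otimes y_j$ of the unit ball, and $u$ has rank $\ell-1\ge2$.*

*Proof.* We have $u=\sum_jt_jg_{jn}$ for every $n$, so $\|u\|\le1=\phi(u)$. Also $u=\sum_{j<\ell}t_j(b_j-b_\ell)\otimes y_j$. Both families of factors in this sum are linearly independent, so the rank is $\ell-1$.

Let $\|w\|\le1$ and $\phi(w)=1$. Approximate $w$ by convex combinations of elements of $G$. For each $\gamma>0$, the weight they put on $\{\phi\le1-\gamma\}$ tends to zero. By (ii),
$$w\in\overline{\operatorname{conv}}\{g_{jn}:j\le\ell,\ n\ge m\}\qquad\text{for every }m.$$
Write $Z_m=\overline{\operatorname{span}}\{z_n:n\ge m\}$. It follows that
$$w=\lim_m\Big(\sum_js_{jm}b_j\otimes y_j-\sum_jv_{jm}\otimes y_j\Big),$$
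where $(s_{jm})_j$ is a probability vector, $v_{jm}\in Z_m$ and $z^*(v_{jm})=s_{jm}$.

Pass to a subsequence with $s_{jm}\to s_j$ for each $j$. Then $\sum_jv_{jm}\otimes y_j$ converges in $Z\otimes\operatorname{span}\{y_j\}$. With respect to a basis of $\operatorname{span}\{y_j\}$, each coordinate of the limit belongs to $\bigcap_mZ_m=\{0\}$. So the limit is zero. Applying $z^*\otimes\mathrm{Id}$ gives $\sum s_jy_j=0$. Hence $s_j=t_j$ for all $j$, and $w=u$. ∎

**Lemma 8.** *Let $N=\{a_1,\dots,a_\ell\}\cup\{p_n:n\in\mathbb N\}$, with $\ell\ge3$ and all listed points distinct, be a bounded, uniformly discrete metric space. Let $w_1,\dots,w_\ell$ be affinely independent nonzero vectors in a Hilbert space $H$, such that $0$ is a convex combination of them with positive coefficients. Suppose that*
$$\|w_i-w_j\|<d(a_i,a_j)\ \ (i\ne j),\qquad \|w_j\|<d(a_j,p_n),\qquad \lim_nd(a_j,p_n)=\|w_j\|.$$
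*Then $B_{\mathcal F(N,H)}$ has a non-elementary exposed point.*

*Proof.* Take $a_1$ as base point. We apply Lemma 7 with $Z=\mathcal F(N)$, $Y=H$ and
$$b_j=\delta(a_j),\qquad z_n=\delta(p_n),\qquad y_j=w_j/\|w_j\|^2.$$
Since $N$ is bounded and uniformly discrete, the Lipschitz and supremum norms on $\mathrm{Lip}_0(N)$ are equivalent. So $(z_n)$ is equivalent to the unit vector basis of $\ell_1$, and the indicator function of $\{p_n:n\in\mathbb N\}$ serves as $z^*$. The assumptions on the $w_j$ give the required unique relation among the $y_j$.

Let $G=\{m_{pq}\otimes x:p\neq q,\ \|x\|=1\}$. Let $\phi$ be given by the 1-Lipschitz map $f$ with $f(a_j)=w_j$ and $f(p_n)=0$. Condition (i) holds because
$$g_{jn}=\frac{d(a_j,p_n)}{\|w_j\|}\;m_{a_jp_n}\otimes\frac{w_j}{\|w_j\|}.$$

On the elements $m_{a_ia_j}\otimes x$ and $m_{p_np_m}\otimes x$ of $G$, the functional $\phi$ is bounded by a constant less than $1$. Every other element of $G$ has the form $m_{a_jp_n}\otimes x$, and there $\phi$ equals $\langle w_j,x\rangle/d(a_j,p_n)$. This is close to $1$ only if $n$ is large and $x$ is close to $w_j/\|w_j\|$. This proves (ii). ∎

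**Example 9.** Let $N_0=\{a_1,a_2,a_3\}\cup\{p_n:n\ge1\}$, with distances between distinct points given by
$$d(a_i,a_j)=2,\qquad d(a_j,p_n)=1+\tfrac1n,\qquad d(p_n,p_m)=1.$$
All these distances lie in $[1,2]$, so $d$ is a complete metric. Lemma 8 applies with $H=\mathbb C$ and $w_j=\omega^j$, where $\omega=e^{2\pi i/3}$. Its proof shows that
$$\tfrac13\big(\omega\,\delta(a_1)+\omega^2\delta(a_2)+\delta(a_3)\big)$$
is an exposed point of the ball of the complex free space over $N_0$. It is not a multiple of a molecule.

*Proof of Theorem B.* If $M$ satisfies $(S_k)$, then so does every closed subset of $M\times\ell_2$, and Theorem A applies.

Conversely, suppose that $(S_k)$ fails for $z,a_1,\dots,a_n$, where $n\le k+1$, and for weights normalized by $\sum c_j=1$. Let $(\mathbf e_j)$ be the standard basis of $\ell_2$.

**Step 1: making the points Euclidean.** In $M\times\ell_2$ put
$$a_j'=(a_j,R\mathbf e_j),\qquad z'=\Big(z,\ R\sum_jc_j\mathbf e_j\Big).$$
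By (1), both sides of $(S_k)$ increase by the same amount, so the inequality still fails. The matrix
$$\Big(\tfrac12\big[d(a_i',a_n')^2+d(a_j',a_n')^2-d(a_i',a_j')^2\big]\Big)_{i,j<n}$$
equals $R^2(\mathrm{Id}+\mathbf 1\mathbf 1^{T})$ plus a matrix independent of $R$. For large $R$ it is positive definite, so it is the Gram matrix of linearly independent vectors $\bar a_1,\dots,\bar a_{n-1}\in\mathbb R^{n-1}\subset H$. With $\bar a_n=0$, we get affinely independent points satisfying $\|\bar a_i-\bar a_j\|=d(a_i',a_j')$.

**Step 2: choosing a centre.** Take $\varepsilon>0$ so small that the numbers $r_j=(d(a_j',z')^2+\varepsilon^2)^{1/2}$ satisfy
$$\sum_jc_jr_j^2<\sum_{i<j}c_ic_j\|\bar a_i-\bar a_j\|^2. \tag{7}$$
The function $w\mapsto\max_j\|\bar a_j-w\|/r_j$ attains its minimum $\lambda$ on $\mathbb R^{n-1}$. Translate the points $\bar a_j$ so that the minimum is attained at $0$. By (1), the right side of (7) is at most $\sum c_j\|\bar a_j\|^2\le\lambda^2\sum c_jr_j^2$. Hence $\lambda>1$.

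The origin lies in the convex hull of those $\bar a_j$ with $\|\bar a_j\|=\lambda r_j$. Otherwise a small move towards the nearest point of that hull would decrease the maximum. Relabel so that $0$ is a convex combination, with positive coefficients, of $\bar a_1,\dots,\bar a_\ell$, where $\|\bar a_j\|=\lambda r_j$ for all $j\le\ell$.

Since $r_1>0$, we have $\ell\ne1$. If $\ell=2$, then $d(a_1',a_2')=\lambda(r_1+r_2)$, which contradicts the triangle inequality through $z'$. So $\ell\ge3$.

**Step 3: the subset.** In $(M\times\ell_2)\times\ell_2$, which is isometric to $M\times\ell_2$, let
$$N=\{(a_j',0):j\le\ell\}\cup\{p_m:m\ge1\},\qquad p_m=\big(z',\ \varepsilon(1+\tfrac1m)\mathbf e_m\big).$$
This set is bounded and uniformly discrete, hence closed. The distance from $(a_j',0)$ to $p_m$ decreases strictly to $r_j$. Lemma 8 therefore applies with $w_j=\bar a_j/\lambda$. ∎

## 6. Proof of Theorem C

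The next proposition extends the example of [10] from $c_0$ to every nonreflexive space. We use the Kadec–Pełczyński criterion [8, Theorem 1.5.6]: a bounded set that is bounded away from zero and is not relatively weakly compact contains a basic sequence.

**Proposition 10.** *Let $\Delta$ consist of three points at mutual distance $1$. Every nonreflexive $X$ has an equivalent norm for which $B_{\mathcal F(\Delta,X)}$ has a non-elementary exposed point.*

*Proof.* The three cyclically oriented molecules $y_1,y_2,y_3$ of $\Delta$ span the plane $\mathcal F(\Delta)$ and satisfy $y_1+y_2+y_3=0$. The ball of $\mathcal F(\Delta)$ is $\operatorname{conv}\{\pm y_j\}$. Let $T:\mathcal F(\Delta)\to\mathbb C$ be the real-linear map with $Ty_j=\omega^j$.

After a first renorming, $X=\mathbb C\oplus_1X_0$ with $X_0$ nonreflexive. Denote the unit ball of this norm by $B_0$ and the projection onto $\mathbb C$ by $P$. Choose $z^*\in X^*$ and $x_0\in X_0$ with $z^*(x_0)=1$. The set $x_0+B_{X_0\cap\ker z^*}$ is bounded, bounded away from zero, and not relatively weakly compact. So it contains a basic sequence $(z_n)$, and $z^*(z_n)=1$.

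Put
$$C=\tfrac12B_0\ \cup\ \Big\{\pm\tfrac n{n+1}(\omega^j-z_n):\ j\le3,\ n\ge1\Big\},$$
and give $X$ the equivalent norm with unit ball $\overline{\operatorname{conv}}\,C$. The ball of $X\widehat\otimes_\pi\mathcal F(\Delta)$ is then the closed convex hull of $G=\{x\otimes y_i:x\in C,\ i\le3\}$.

Define $\phi(x\otimes y)=\langle Px,Ty\rangle$, using the real inner product of $\mathbb C$. Let $g_{jn}=(\omega^j-z_n)\otimes y_j$. Then $\phi(g_{jn})=1$ and $\frac n{n+1}g_{jn}\in G$. On all elements of $G$ not of the form $\frac n{n+1}g_{jn}$ we have $\phi\le\frac12$, because $\langle\omega^i,\omega^j\rangle=-\frac12$ for $i\ne j$. Hence $\|\phi\|\le1$, and conditions (i) and (ii) of Lemma 7 hold with $b_j=\omega^j$. ∎

It remains to transfer the examples to a given metric space.

**Lemma 11.** *Let $N\subset M$ have at least two points and be bounded and uniformly discrete. Let $\rho$ be any bounded, uniformly discrete metric on $N$. Then $\rho$ extends to a metric $d'$ on $M$, bi-Lipschitz equivalent to $d$, with the following property. For every $X$, the canonical map $\mathcal F((N,\rho),X)\to\mathcal F((M,d'),X)$ is isometric and sends exposed points of the ball to exposed points.*

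*Proof.* Take the base point in $N$ and let $R=\operatorname{diam}(N,\rho)$. Rescale $d$ so that distinct points of $N$ are at distance at least $8R$. Define
$$d'(p,q)=\sup\big\{|g(p)-g(q)|:\ g:M\to\mathbb R,\ \operatorname{Lip}_d(g)\le1,\ \operatorname{Lip}_\rho(g|_N)\le1\big\}.$$
Choose $c\in(0,1]$ with $cd\le\rho$ on $N$. Testing with $g=c\,d(\cdot,q)$ shows that $cd\le d'\le d$. Also $d'\le\rho$ on $N$. By composing with functionals, we see that a Banach-valued map is 1-Lipschitz for $d'$ exactly when it is 1-Lipschitz for $d$ and its restriction to $N$ is 1-Lipschitz for $\rho$.

Let $f$ be a Banach-valued 1-Lipschitz map on $(N,\rho)$ with $f(0)=0$. Extend it by
$$\tilde f(p)=\sum_{a\in N}\Big(1-\frac{d(p,a)}{4R}\Big)_+f(a).$$
The summands are $\frac14$-Lipschitz for $d$ and are nonzero on disjoint sets. So $\operatorname{Lip}_d(\tilde f)\le\frac12$, and $\tilde f$ is 1-Lipschitz for $d'$. It follows that $d'=\rho$ on $N$ and that the canonical map is isometric.

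Suppose that $f$ has norm one and exposes $u$ in the smaller ball. Let $w$ belong to the larger ball, with $\langle\tilde f,w\rangle=1$. If $g:M\to X^*$ vanishes on $N$ and $\operatorname{Lip}_d(g)\le\frac12$, then both maps $\tilde f\pm g$ are 1-Lipschitz for $d'$. Hence $\langle g,w\rangle=0$. By the Hahn–Banach theorem, $w\in\mathcal F((N,\rho),X)$, and so $w=u$. ∎

*Proof of Theorem C.* Condition 2 is invariant under equivalent metrics and norms, and every metric satisfies $(S_1)$. So condition 2 implies condition 1 by Theorem A.

Suppose that condition 2 fails. Then $\dim X\ge2$, and either $X$ is nonreflexive or $M$ is not proper.

If $X$ is nonreflexive, renorm it by Proposition 10. Then apply Lemma 11 to any three points of $M$, with the metric of $\Delta$.

If $M$ is not proper, then by completeness some closed ball is not totally bounded. So $M$ contains a countably infinite, bounded, uniformly discrete set $N$. Give $N$ the metric $\rho$ of Example 9, and renorm $X$ as $\mathbb C\oplus_1X_0$, where possibly $X_0=\{0\}$. Then
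$$\mathcal F((N,\rho),X)=\mathcal F((N,\rho),\mathbb C)\oplus_1\mathcal F((N,\rho),X_0).$$
An exposed point of the ball of an $\ell_1$-summand is exposed in the ball of the sum. So Example 9 and Lemma 11 give an exposed point of $B_{\mathcal F((M,d'),X)}$.

In both cases the exposed point has rank two, so (E) fails. ∎

## References

1. R. J. Aliaga, *Extreme points in Lipschitz-free spaces over compact metric spaces*, Mediterr. J. Math. 19 (2022); arXiv:2102.01219.
2. R. J. Aliaga, C. Gartland, C. Petitjean, A. Procházka, *Purely 1-unrectifiable metric spaces and locally flat Lipschitz functions*, Trans. Amer. Math. Soc. 375 (2022).
3. R. J. Aliaga, A. J. Guirao, *On the preserved extremal structure of Lipschitz-free spaces*, Studia Math. 245 (2019).
4. R. J. Aliaga, E. Pernecká, *Supports and extreme points in Lipschitz-free spaces*, Rev. Mat. Iberoam. 36 (2020).
5. R. J. Aliaga, E. Pernecká, C. Petitjean, A. Procházka, *Supports in Lipschitz-free spaces and applications to extremal structure*, J. Math. Anal. Appl. 489 (2020).
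6. R. J. Aliaga, E. Pernecká, R. J. Smith, *A solution to the extreme point problem and other applications of Choquet theory to Lipschitz-free spaces*, arXiv:2412.04312.
7. R. J. Aliaga, S. Dantas, J. Guerrero-Viu, M. Jung, Ó. Roldán, *Integral representations of projective norm-attaining tensors*, arXiv:2602.23796.
8. F. Albiac, N. J. Kalton, *Topics in Banach Space Theory*, Springer, 2006.
9. J. Diestel, *Sequences and Series in Banach Spaces*, Springer, 1984.
10. S. Dantas, M. Mazzitelli, J. T. Rodríguez, *On exposed (symmetric) tensors*, arXiv:2609.01835.
11. F. Dörfler, F. Bullo, *Kron reduction of graphs with applications to electrical networks*, arXiv:1102.2950.
12. L. C. García-Lirola, G. Grelier, G. Martínez-Cervantes, A. Rueda Zoca, *Extremal structure of projective tensor products*, arXiv:2211.13559.
13. Y. Ivakhno, V. Kadets, D. Werner, *The Daugavet property for spaces of Lipschitz functions*, Math. Scand. 101 (2007).
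14. U. Lang, V. Schroeder, *Kirszbraun's theorem and metric spaces of bounded curvature*, Geom. Funct. Anal. 7 (1997).
15. W. M. Ruess, C. P. Stegall, *Extreme points in duals of operator spaces*, Math. Ann. 261 (1982).
16. R. J. Smith, *A Choquet theory of Lipschitz-free spaces*, arXiv:2412.05177.
17. K.-T. Sturm, *Metric spaces of lower bounded curvature*, Exposition. Math. 17 (1999).
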